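\documentclass[11pt,leqno]{article}
\usepackage{times,amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[title]{appendix}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\nbin}{N_{\tt bin}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{The Price of a Parsimonious Histogram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The essential histogram of Li, Munk, Sieling and Walther rarely has more bins than the
true distribution, and every member of the confidence set behind it estimates
probabilities of intervals with at most twice the optimal simultaneous error. We lower
this factor and determine how far it can be lowered. If of the order of $K^\gamma$
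surplus bins are allowed when the truth has $K$ bins, then the best possible factor is
$1+(1-\gamma)^{1/2}$ for $\gamma\le(\sqrt5-1)/2$ and $(1+1/\gamma)^{1/2}$ otherwise.
In particular, a surplus of one percent reduces the factor from $2$ to $\sqrt2$. The
factor $1$ is attained asymptotically by a histogram that still has at most
$n^{1/3+o(1)}$ bins for positive Lipschitz densities on $[0,1]$. The error bounds hold
for every continuous distribution, simultaneously over scales. For $\gamma\ge1$ the
optimal factor is attained in polynomial time. We also show that no confidence set can
improve on the factor $2$.
\end{abstract}

\noindent\textbf{Keywords.} Histogram; Multiscale testing; Optimal estimation;
Parsimony; Sharp constant.

\section{Introduction}

A histogram should have few bins, and its areas should be good estimates of
probabilities. These demands compete, and this paper finds the rate of exchange between
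them. Let $X_1,\ldots,X_n$ be independent with continuous distribution $F$ and empirical
distribution $F_n$. Following \citet{LMSW}, we measure the error of an estimate $H$ on
the scale $p$ by
\[
d_p(F,H)=\sup_{\text{intervals }I:\,F(I)=p}\frac{|H(I)-p|}{\{p(1-p)\}^{1/2}},
\qquad p\in P_n=\Bigl[\frac{\log^2n}{n},\frac12\Bigr].
\]
Their Theorem~1 shows that $n^{1/2}d_p(F,F_n)$ is about
$\Lambda(p)=\{2\log(e/p)\}^{1/2}$. We say that an estimator $\hat H$ \emph{attains the
factor} $c$ if, for all $c'>c$ and $B_n\to\infty$,
\begin{equation}\label{factor}
\Pr_F\bigl(n^{1/2}d_p(F,\hat H)\le c'\Lambda(p)+B_n\text{ for all }p\in P_n\bigr)\to1
\quad\text{uniformly in }F.
\end{equation}
Thus $F_n$ attains the factor $1$, but as a histogram it has about $n$ bins.

\citet{LMSW} invert the multiscale test of \citet{RW} and, as \citet{FMS} do in
regression, select a member of the resulting confidence set with the fewest bins. Their
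main result on estimation, Theorem~2, says that all members of the confidence set attain
the factor $2$. For the relaxation that they compute, the essential histogram, this bound
covers the intervals on which the fitted density is constant. Their Theorem~6 adds that
the essential histogram satisfies
\begin{equation}\label{pars}
\Pr_F\bigl(\nbin(\hat H)\le K+s(K)\bigr)\ge1-\alpha
\quad\text{for every histogram $F$ with $\nbin(F)=K$}
\end{equation}
with $s\equiv0$, where $\nbin$ is the number of bins. We call $s$ the \emph{surplus}.

We construct, for any nondecreasing surplus, a histogram that satisfies \eqref{pars}.
If $1+s(k)$ is of order $k^\gamma$, it attains the factor
\begin{equation}\label{cgamma}
c(\gamma)=\max_{0\le x\le1,\ \gamma x^2+y^2\le1}(x+y)=
\begin{cases}
1+(1-\gamma)^{1/2},&0\le\gamma\le(\sqrt5-1)/2,\\
(1+1/\gamma)^{1/2},&\gamma\ge(\sqrt5-1)/2,
\end{cases}
\end{equation}
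and no histogram that satisfies \eqref{pars} does better. The function $c$ decreases
from $c(0)=2$ through $c(1)=\sqrt2$ to $1$. For example, $s(k)=\lfloor k/100\rfloor$
keeps the guarantee of the essential histogram on the number of bins for all $K<100$,
relaxes it by at most one percent otherwise, and gives the factor $\sqrt2$. A surplus
that vanishes for $k<100$ and then grows faster than every power gives the factor $1$.
The bounds cover all intervals, including those that straddle breakpoints. The lower
bound applies to the essential histogram and to every confidence set, so the gain cannot
come from a finer analysis of the existing method.

As far as we know, $2$ was the best factor available under a guarantee such as
\eqref{pars}. The Beta-trees of \citet{WZ} reach the optimal constant for a different
object, namely confidence intervals around the empirical masses of the cells of a tree.
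That result does not bound the mass which the pruned histogram gives to an arbitrary
interval.

Several ideas in our construction come from elsewhere. Thresholds that fall with the
estimated number of signals were analysed by \citet{ABDJ}. A proportion of false
change-points is tolerated in exchange for power by \citet{LMS} and \citet{DW26}, and
\citet{ADHLS} use extra bins to approximate a distribution quickly. Counting disjoint
significant intervals to get a lower confidence bound is done by \citet{DW08},
\citet{Fry} and \citet{JW}. In the sequence model, \citet{SC} relate false discoveries to
the constant in the $\ell_2$ risk. With $m^b$ signals among $m$ coordinates, and in units
of $(2\log m)^{1/2}$, the critical signal size is $1+b^{1/2}$ for exact recovery
\citep{JJ} and $b^{1/2}+(1-b)^{1/2}$ for retaining all signals at a vanishing false
discovery rate \citep{Gao}. The maxima over $b$ are $c(0)$ and $c(1)$, and our lower
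bound is a reduction to a screening problem of this kind. Most of the work lies in the
upper bound, where $F$ is arbitrary, all scales are present at once and the bins depend
on the data.

Our results concern the leading constant. We do not make the constants in the lower order
terms explicit, and we make no claim about performance at moderate sample sizes.

\section{A set of admissible histograms}\label{sec:def}

A histogram is a distribution carried by finitely many consecutive bounded intervals, its
bins, with a constant and possibly zero density on each. Let $n\ge2$ and let
$X_{(1)}<\cdots<X_{(n)}$ be the order statistics. A set of breakpoints
$\pi\subset\{X_{(2)},\ldots,X_{(n-1)}\}$ divides $(X_{(1)},X_{(n)}]$ into left-open bins.
The histogram $H_\pi$ spreads the empirical mass of each bin uniformly over it, with
$X_{(1)}$ counted in the first bin. We write $|I|$ for length, $Fu=\int u\,dF$,
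$\|u\|^2=Fu^2$ and $\|u\|_n^2=F_nu^2$.

Points $a\le x\le y\le b$ with $a<b$ define a \emph{block} $B=(a,b]$, a subinterval
$A=(x,y]$, and the \emph{simple contrast}
\[
1_A-w1_B,\qquad w=|A|/|B|.
\]
Its mean is zero under any density that is constant on $B$. A \emph{contrast} is a simple
contrast or a sum of two, whose blocks may overlap. The defining points are regarded as
part of the contrast. If they are all observations, we speak of a \emph{sample contrast}.
The \emph{hull} $J(g)$ of a contrast $g$ is the smallest interval containing its blocks.
The set $\pi$ \emph{cuts} $g$ if it has a point in the interior of a block of $g$.

For $1\le l\le l_{\max}=\lfloor\log_2(n/\log^2n)\rfloor$ and $M\ge1$ put
\[
p_l=2^{-l},\quad \sigma_l=p_l^{1/2},\quad r_l=\{\log(el)\}^{1/2},\quad
t_l(M)=\{2\log_+(2^l/M)\}^{1/2},\quad \lambda_l=t_l(1),
\]
where $\log_+=\max(\log,0)$. Fix $\kappa>0$. A sample contrast $g$ is
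\emph{$(l,t)$-significant} if
\begin{equation}\label{sig}
F_n(J(g))\le8lp_l\qquad\text{and}\qquad
n^{1/2}|F_ng|>(t+\kappa r_l)\|g\|_n+\kappa\sigma_l .
\end{equation}

Let $s:\{1,2,\ldots\}\to\{0,1,\ldots\}$ be nondecreasing. The construction has two steps.
First, let $\hat K_l-1$ be the largest number of $(l,\lambda_l)$-significant contrasts
with pairwise disjoint hulls. Second, lower the threshold at level $l$ to
\[
\hat t_l=t_l\bigl(1+s(\hat K_l)\bigr),
\]
and define the set of \emph{admissible} histograms
\[
\HH_n=\{H_\pi:\ \pi\text{ cuts every $(l,\hat t_l)$-significant contrast, }
1\le l\le l_{\max}\}.
\]
This set is not empty, since a sample contrast whose blocks have no interior observation
is the zero function. Our estimator $\hat H$ is a member of $\HH_n$ with the fewest
breakpoints.

\section{Computing an admissible histogram}

There are $O(n^8)$ sample contrasts, and each $\hat K_l$ is found by greedy interval
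scheduling. What remains is to meet a list of unions of two intervals with as few points
as possible. We do not know a polynomial algorithm for the exact minimum, but a standard
rounding argument \citep[see][]{BGMS} comes within a factor of two. Alternatively, one
may pass to the larger set $\tilde\HH_n$ in which only the simple
$(l,\hat t_l)$-significant contrasts have to be cut. This parallels the relaxation of
\citet{LMSW}.

\begin{proposition}\label{prop:comp}
The following can be computed in a number of operations polynomial in $n$: a member of
$\HH_n$ with at most twice as many breakpoints as $\hat H$, and a member of
$\tilde\HH_n$ with at most as many breakpoints as $\hat H$.
\end{proposition}

These algorithms are much slower than the nearly linear one available for the essential
histogram.

\section{Optimal estimation of probabilities}

Our main result bounds the error of all admissible histograms at once.

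\begin{theorem}\label{thm:main}
Suppose that $1+s(k)\ge\epsilon k^\gamma$ for all $k$, where $\gamma\ge0$ and
$\epsilon\in(0,1]$. For every $\eta\in(0,1)$ there is $C=C(\eta,\kappa,\epsilon)$ such
that, for all $n\ge2$ and all continuous $F$, with probability at least $1-\eta$,
\[
n^{1/2}d_p(F,H)\le c(\gamma)\Bigl(2\log\frac ep\Bigr)^{1/2}
+C\Bigl(\log\log\frac ep\Bigr)^{1/2}
\quad\text{for all }H\in\HH_n,\ p\in P_n .
\]
The same holds for all $H\in\tilde\HH_n$ if $d_p$ is restricted to intervals that lie in
one bin of $H$.
\end{theorem}

Hence every admissible histogram attains the factor $c(\gamma)$ in the sense of
\eqref{factor}. If $s$ grows faster than every power, the theorem applies with every
$\gamma$ and the factor is $1$. For each $\gamma>0$ this improves the factor in Theorem~2
of \citet{LMSW}, over the same range of scales. For $\gamma=0$ the factors agree and
their remainder term is smaller.

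The following calculation motivates \eqref{cgamma}. Measure signal and noise in units of
$\Lambda(p)$, and suppose that $F$ is markedly nonuniform at $p^{-x^2}$ of the $1/p$
locations on the scale $p$. The surplus pays for about $p^{-\gamma x^2}$ false alarms, so
the threshold can fall to $y$, where $1-y^2=\gamma x^2$. A departure from uniformity is
missed only if the noise pushes it below $y$. The largest noise at these particular
locations is $x$, so a missed departure has size at most $x+y$. The proof must also handle
weak departures, which are too faint to be counted reliably by $\hat K_l$.
Lemma~\ref{lem:noise} does so with a union bound that weights each location by its
probability of being detected.

\section{Number of bins and detection of features}

The guarantee on the number of bins extends to distributions that are only close to a
histogram. Let $K_n(F)$ be the smallest number of bins of a histogram $G$ whose bins
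carry $F$ and which satisfies
\begin{equation}\label{approx}
|F(I)-G(I)|\le\{F(I)/n\}^{1/2}\quad\text{for all intervals }I.
\end{equation}

\begin{theorem}\label{thm:bins}
For every $\alpha\in(0,1)$ there is $\kappa(\alpha)$ with the following property. If
$\kappa\ge\kappa(\alpha)$, then for every nondecreasing $s$, every $n\ge2$ and every
continuous $F$ with $K=K_n(F)<\infty$,
\[
\Pr_F\bigl(\nbin(\hat H)\le K+s(K)\bigr)\ge1-\alpha .
\]
\end{theorem}

Since $K_n(F)\le\nbin(F)$, the estimator $\hat H$ satisfies \eqref{pars}. The proof bounds
the number of breakpoints, so the first histogram in Proposition~\ref{prop:comp}
satisfies \eqref{pars} with surplus $k-1+2s(k)$. For $\gamma\ge1$ this is still
$O(k^\gamma)$ when $s(k)$ is. In that range the factor $c(\gamma)$, which is optimal by
\S\ref{sec:lower}, is therefore attained for all intervals in polynomial time.

Theorem~\ref{thm:bins} says little when $K$ is large and $s$ grows quickly. However, the
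threshold is lowered only on scales where something has been detected. As a result, even
the histogram that attains the factor $1$ stays parsimonious for smooth densities.

\begin{proposition}\label{prop:lip}
Let $F$ have a positive Lipschitz density on $[0,1]$, let $\kappa\ge\kappa(\alpha)$, and
let $s$ be any nondecreasing surplus with $s(1)=0$. Then
$\nbin(\hat H)\le n^{1/3+o(1)}$ with probability at least $1-\alpha$, where the term
$o(1)$ is deterministic and does not depend on $s$.
\end{proposition}

Theorem~\ref{thm:main} also shows which increases of the density are displayed. Let $s$
grow faster than every power, let $c>1$ and $p_n\to0$. With probability tending to one,
uniformly in $F$, all intervals $I_1,I_2$ with $n^{-1}\log^2n\le F(I_i)\le p_n$ and
\[
\frac{F(I_2)}{|I_2|}-\frac{F(I_1)}{|I_1|}>
c\sum_{i=1}^2\frac{\{F(I_i)(1-F(I_i))\}^{1/2}\Lambda(F(I_i))}{n^{1/2}|I_i|}
\]
satisfy $H(I_2)/|I_2|>H(I_1)/|I_1|$ for all $H\in\HH_n$. To see this, divide the two error
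bounds by $|I_i|$ and add them. The critical constant $1$ is that of Theorems~4 and~5 of
\citet{LMSW}, but here the density of $H$ need not be constant on $I_1$ and $I_2$.

\begin{appendices}

\section{Optimality of the factor $c(\gamma)$}\label{sec:lower}

Fix any sequence with $n^{-1}\log^2n\le p_n\to0$. For $c>0$ and $L\ge1$, say that $H$
\emph{fails at} $(c,L)$ if $n^{1/2}d_p(F,H)>c\Lambda(p)$ for some $p\in[p_n,2Lp_n]$. The
suprema below are over histograms $F$.

\begin{theorem}\label{thm:lower}
\textup{(a)} Let $1+s(k)=O(k^\gamma)$ and $c<c(\gamma)$. There is $L=L(c,\gamma)$ such
that all histogram estimators $\hat H_n$ satisfying \eqref{pars}, with arbitrary
breakpoints and heights, obey
\[
\liminf_{n\to\infty}\ \sup_F\Pr_F\bigl(\hat H_n\text{ fails at }(c,L)\bigr)\ge1-\alpha .
\]
\textup{(b)} Let $c<2$. There is $L=L(c)$ such that all confidence sets $C_n$ with
$\Pr_F(F\in C_n)\ge1-\alpha$ for every histogram $F$ obey
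\[
\liminf_{n\to\infty}\ \sup_F
\Pr_F\bigl(\text{some $H\in C_n$ fails at }(c,L)\bigr)\ge1-\alpha .
\]
\textup{(c)} Let $c<1$. All estimators $\hat H_n$ obey
$\sup_F\Pr_F(\hat H_n\text{ fails at }(c,1))\to1$.
\end{theorem}

\begin{remark}
Taking $B_n=o(\Lambda(p_n))$ in \eqref{factor} shows that no smaller factor is attained in
any of the three cases. By (a) with $\gamma=0$, the essential histogram attains no factor
below $2$. Part (b) explains why we do not ask $\HH_n$ to cover $F$. Part (c) is a first
order, minimax form of the optimality of $F_n$, which \citet{LMSW} state without a
complete proof.
\end{remark}

\section{Proofs}

A \emph{gap} is an interval $(X_{(i)},X_{(i+1)}]$, and a \emph{sample interval} is a union
of consecutive gaps. For an interval $I$, let $I^-$ be the union of the gaps contained in
$I$, and $I^+$ the union of the gaps that meet $I$. The letter $C$ denotes constants that
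may change from line to line and never depend on $n$, $l$ or $F$. For
$1\le l\le l_{\max}$ we use freely that
\[
n^{-1/2}\log n\le\sigma_l,\qquad l\le C\log n,\qquad 1\le r_l,\qquad
\lambda_l+r_l\le Cl^{1/2}.
\]

\subsection{Gaussian approximation and discretization}

Fix $\eta\in(0,1)$. In this subsection $C$ depends on $\eta$ only. By \citet{KMT}, for
each $n$ the uniform empirical process and a Brownian bridge can be defined on one space
so that their uniform distance exceeds $n^{-1/2}(c_1\log n+x)$ with probability at most
$c_2e^{-c_3x}$ for all $x>0$, where the $c_i$ are positive absolute constants. Write the
bridge as $W_0(v)-vW_0(1)$ with a Brownian motion $W_0$, obtain the $X_i$ by the quantile
transformation, and put $W((a,b])=W_0(F(b))-W_0(F(a))$. Extend $W$ linearly to step
functions. The variables $Wu$ are centred and jointly Gaussian, with covariance $F(uu')$.

Let $\omega(v)=\{v\log(e/v)\}^{1/2}$, which increases on $[0,1]$. By the above and
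L\'evy's modulus of continuity, there is an event $E$ of probability at least $1-\eta/2$
on which, for all intervals $I$,
\begin{align}
\bigl|n^{1/2}\{F_n(I)-F(I)\}-W(I)+F(I)W(\mathbb R)\bigr|&\le Cn^{-1/2}\log n,
\label{kmt}\\
|W(I)|&\le C\omega(F(I)).\label{levy}
\end{align}
With $\delta=(n^{-1}\log n)^{1/2}$ these give
$|F_n(I)-F(I)|\le C\{F(I)^{1/2}\delta+\delta^2\}$. Treating $F(I)\ge\delta^2$ and
$F(I)<\delta^2$ separately, we get
\begin{equation}\label{hell}
|F_n(I)^{1/2}-F(I)^{1/2}|\le C\delta\le C\sigma_ll^{-1/2}.
\end{equation}
We assume $n\ge n_0(\eta)$, chosen so that the middle term of \eqref{hell} plus
$n^{-1/2}$ is at most $\sigma_l/100$ for all $l\le l_{\max}$. Then, on $E$, every gap and
both half-lines outside the data have $F$-mass at most $\min(C\delta^2,10^{-4}p_l)$.
Moreover, for $1\le j\le8$, an interval of mass at most $jlp_l$ under one of $F$ and $F_n$
has mass at most $(j+1/2)lp_l$ under the other.

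Let $\GG_l$ be the nonrandom class of contrasts with $F(J(g))\le9lp_l$. For a contrast
with subintervals $(x_i,y_i]$ put $I(g)=(\min_ix_i,\max_iy_i]$ and $h(g)=1_{I(g)}-g$. The
\emph{type} of $g\in\GG_l$ lists the index $\lfloor lF(v)/p_l\rfloor$ of each defining
point $v$, and the value $\lfloor lw\rfloor$ for each weight $w$.

\begin{lemma}\label{lem:types}
\textup{(a)} There are at most $Cl^{19}2^l$ types. They fall into at most $Cl^{20}$
classes such that contrasts of different types in one class have hulls separated by
$F$-mass at least $p_l$.

\textup{(b)} On $E$, let $g,g'\in\GG_l$ have the same type, and let $(u,u')$ be one of the
pairs $(g,g')$, $(1_{I(g)},1_{I(g')})$, $(h(g),h(g'))$. Then
\begin{align}
|n^{1/2}(F_nu-Fu)-Wu|&\le C\sigma_l,&
\bigl|\|u\|_n-\|u\|\bigr|&\le C\sigma_ll^{-1/2},\label{app1}\\
|Wu-Wu'|&\le C\sigma_l,&\|u-u'\|&\le C\sigma_ll^{-1/2}.\label{app2}
\end{align}
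\end{lemma}

\begin{proof}
(a) The smallest index $j$ of a type lies in $\{0,\ldots,l2^l\}$, and its at most eight
indices lie in $[j,j+9l^2]$. So each $j$ carries at most $Cl^{18}$ types, which we number.
Put two types in the same class if they have the same number and their values of $j$ agree
modulo $12l^2$. The separation is at least $(3l^2-1)p_l/l\ge p_l$.

(b) The function $u$ is a combination of at most seven indicators of disjoint subintervals
of $J(g)$, with coefficients bounded by $3$. Thus \eqref{app1} follows from \eqref{kmt},
the bound $lp_l\le C\sigma_l$, \eqref{hell} and the Euclidean triangle inequality. The
difference $u-u'$ is a sum of boundedly many terms of two kinds: a bounded multiple of the
indicator of an interval of mass at most $p_l/l$, or at most $1/l$ times the indicator of
an interval of mass at most $9lp_l$. Each term has norm at most $C\sigma_ll^{-1/2}$. By
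\eqref{levy}, its image under $W$ is at most $C\sigma_l$ in absolute value.
\end{proof}

The next lemma moves a contrast to the observations. Some care is needed, since a single
gap may be very long and so change a weight completely.

\begin{lemma}\label{lem:round}
Let $g$ be a contrast with $J(g)\subset(X_{(1)},X_{(n)}]$ and let $T\ge0$. There is a
sample contrast $g'$ with $J(g')\subset J(g)^+$ and
\[
n^{1/2}|F_ng'|-T\|g'\|_n\ge n^{1/2}|F_ng|-T\|g\|_n-C(1+T^2)n^{-1/2}.
\]
\end{lemma}

\begin{proof}
Choose $\varsigma\in\{-1,1\}$ with $\varsigma F_ng=|F_ng|$. If $\varsigma=1$ or $A_i$ is
empty, replace $(A_i,B_i)$ by $(A_i^-,B_i^+)$. Otherwise replace it by
$(A_i^+,A_i^+\cup B_i^-)$, which is a pair of sample intervals; this enlarges $A_i$ and
shrinks $B_i\setminus A_i$. In both cases the new weight $w_i'$ satisfies
$d_i=\varsigma(w_i-w_i')\in[0,1]$. Each interval has changed by at most two observations.
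Hence $g'=g+\varsigma\sum_id_i1_{B_i}+u$, where $|u|\le4$ and $u$ vanishes at all but
eight observations. Therefore
\begin{multline*}
\varsigma n^{1/2}F_ng'-T\|g'\|_n\ge n^{1/2}|F_ng|-T\|g\|_n\\
+\sum_id_i\{n^{1/2}F_n(B_i)-TF_n(B_i)^{1/2}\}-C(1+T)n^{-1/2}.
\end{multline*}
Each expression in braces is at least $-T^2/(4n^{1/2})$.
\end{proof}

\subsection{The estimation error}

In this subsection $C$ may also depend on $\kappa$. Let $\GG_l^*$ consist of the contrasts
with $F(J(g))\le7lp_l$. The key lemma says that, when $\hat K_l$ is small, the noise is
small wherever the signal is large.

\begin{lemma}\label{lem:noise}
With probability at least $1-\eta$, the event $E$ occurs and the following holds. For every
$l\le l_{\max}$ and $g\in\GG_l^*$ there is $\theta\in[0,\lambda_l]$ such that, with
$z^2=\min\{\lambda_l^2,\ 2\log\hat K_l+(\lambda_l-\theta)^2\}$ and $z\ge0$,
\begin{align}
|Wu|&\le(z+Cr_l)\|u\|+C\sigma_l&&\text{for }u\in\{1_{I(g)},h(g)\},\label{noise}\\
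n^{1/2}|Fg|&\le(\theta+\kappa r_l)\|g\|+C\sigma_l&&\text{if }\theta<\lambda_l.
\label{signal}
\end{align}
\end{lemma}

\begin{proof}
Fix $l$. For each type $\tau$ that occurs in $\GG_l^*$, choose a nonrandom
$g_\tau\in\GG_l^*$ of that type for which $n^{1/2}|Fg_\tau|$ is within $\sigma_l$ of its
supremum over such contrasts. With a constant $C_1$ to be chosen, let $\theta_\tau$ be the
smallest $\theta\in[0,\lambda_l]$ such that
\begin{equation}\label{theta}
n^{1/2}|Fg_\tau|\le(\theta+\kappa r_l)\|g_\tau\|+C_1\sigma_l,
\end{equation}
and let $\theta_\tau=\lambda_l$ if there is none. We use $\theta=\theta_\tau$ for all $g$
of type $\tau$. Then \eqref{signal} follows from \eqref{app2}.

Call $\tau$ active if $\theta_\tau>0$. In that case the reverse of \eqref{theta} holds,
weakly, at $\theta_\tau$, and in particular $\|g_\tau\|>0$. For active $\tau$ define
\[
D_\tau=\{\operatorname{sign}(Fg_\tau)Wg_\tau\ge(\lambda_l-\theta_\tau)\|g_\tau\|\},
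\qquad q_\tau=\Pr(D_\tau),\qquad \mu=1+\sum_{\tau\text{ active}}q_\tau .
\]
We first show that $\hat K_l$ is not much smaller than $\mu$. Put
$T=\lambda_l+\kappa r_l\le Cl^{1/2}$. On $E\cap D_\tau$, \eqref{app1} gives
\[
n^{1/2}|F_ng_\tau|-T\|g_\tau\|_n\ge(C_1-C)\sigma_l,
\]
with $C$ independent of $C_1$. If $J(g_\tau)\subset(X_{(1)},X_{(n)}]$, apply
Lemma~\ref{lem:round}. The loss is at most $C\sigma_l$, and $F_n(J(g_\tau)^+)\le8lp_l$. So
for $C_1$ large enough we obtain an $(l,\lambda_l)$-significant contrast with hull in
$J(g_\tau)^+$.

Take a class from Lemma~\ref{lem:types} for which the sum $\mu'$ of the $q_\tau$ is
largest, so that $\mu\le1+Cl^{20}\mu'$. Let $N$ count the events $D_\tau$ of this class
that occur. On $E$, the separation of the hulls implies that at most two of them leave
$(X_{(1)},X_{(n)}]$ and that the intervals $J(g_\tau)^+$ are disjoint. Thus
$\hat K_l\ge N-1$. The events $D_\tau$ of one class are independent, since the $g_\tau$
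have disjoint supports. Hence $N$ has mean $\mu'$ and variance at most $\mu'$. By
Chebyshev's inequality, $N\ge\mu'-Cl\sqrt{\mu'}\ge\mu'/2-Cl^2$ outside an event of
probability $\eta/(8l^2)$. Since $\hat K_l\ge1$, we conclude that on $E$, outside an event
of probability $\eta/4$,
\begin{equation}\label{mu}
\mu\le Cl^{22}\hat K_l\quad\text{at every level }l.
\end{equation}

Next put $z_\tau=\min[\lambda_l,\{2\log(\mu/q_\tau)\}^{1/2}]$ for active $\tau$, and
$z_\tau=\lambda_l$ otherwise. These numbers are nonrandom, and
\[
\sum_\tau e^{-z_\tau^2/2}\le Cl^{19}2^l2^{-l}+\sum_{\tau\text{ active}}q_\tau/\mu
\le Cl^{19}.
\]
For a fixed $u$ we have $\Pr(|Wu|>x\|u\|)\le e^{-x^2/2}$. So the probability that
$|Wu|>(z_\tau+C_2r_l)\|u\|$ for some $l$, some $\tau$ and some
$u\in\{1_{I(g_\tau)},h(g_\tau)\}$ is at most $C\sum_ll^{19}(el)^{-C_2^2/2}$. This is below
$\eta/4$ for large $C_2$.

By Mills' ratio, $2\log(1/q_\tau)\le(\lambda_l-\theta_\tau)^2+Cr_l^2$. Together with
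\eqref{mu} this gives $z_\tau\le z+Cr_l$ for active $\tau$. For the other types
$z_\tau=z=\lambda_l$. Finally, \eqref{app2} transfers the bound from $g_\tau$ to every $g$
of type $\tau$, because $z+Cr_l\le Cl^{1/2}$. This proves \eqref{noise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n<n_0(\eta)$ the left side is bounded, so we assume $n\ge n_0(\eta)$ and work on the
event of Lemma~\ref{lem:noise}. The rest of the argument is deterministic, and $C$ may
depend on $\epsilon$. Let $H=H_\pi\in\HH_n$. For every $l$ and every sample contrast $g$
that is not cut by $\pi$ and has $F_n(J(g))\le8lp_l$, we have
\begin{equation}\label{adm}
n^{1/2}|F_ng|\le(\hat t_l+\kappa r_l)\|g\|_n+\kappa\sigma_l
\le Cl^{1/2}\|g\|_n+C\sigma_l .
\end{equation}

\emph{Step 1: reduction to sample intervals.} It suffices to prove
\begin{equation}\label{goal}
n^{1/2}|H(I)-F(I)|\le c(\gamma)\lambda_lF(I)^{1/2}+Cr_l\sigma_l
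\end{equation}
for all $l$ and all sample intervals with $p_l/4\le F(I)\le2p_l$. Indeed, let $I$ be any
interval of mass $p\in P_n$ and choose $l$ with $p_l/2<p\le p_l$. Then
$H(I^-)\le H(I)\le H(I^+)$ and $|F(I^\pm)-p|\le\min(C\delta^2,p_l/4)$. Applying
\eqref{goal} to $I^\pm$ gives \eqref{goal} for $I$, with a larger $C$. Now divide by
$\{p(1-p)\}^{1/2}$ and use $\lambda_l\le\Lambda(p)$, $(1-p)^{-1/2}\le1+p$,
$p\Lambda(p)\le C$ and $r_l^2\le C\log\log(e/p)$.

Fix such a sample interval $I$. It satisfies $p_l/5\le F_n(I)\le3p_l$. Extend $I$ by
$\lceil nlp_l\rceil$ gaps on each side, stopping at $X_{(1)}$ and $X_{(n)}$ if necessary,
and call the result $J$. Then $F_n(J)\le6lp_l$ and $F(J)\le7lp_l$. Add the endpoints of $J$
to $\pi$, and let $H'$ be the measure with density $F_n(B)/|B|$ on each bin $B$ of the
refined partition.

Let $B_i$ run over the first and the last refined bin that meet $I$, counted once if they
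coincide. Put $w_i=|I\cap B_i|/|B_i|$, $g_i=1_{I\cap B_i}-w_i1_{B_i}$ and $g=\sum_ig_i$.
Then $g\in\GG_l^*$ and $I(g)=I$, and \eqref{adm} applies to $g$ and to each $g_i$. The
function $h=h(g)$ equals $w_i$ on $B_i$, one between these bins and zero elsewhere, so
$H'(I)=F_nh$. By \eqref{app1}, the error $R=n^{1/2}|H'(I)-F(I)|$ obeys both
\begin{align}
R&\le|W(I)|+n^{1/2}|F_ng|+C\sigma_l,\label{dec1}\\
R&\le|Wh|+n^{1/2}|Fg|+C\sigma_l.\label{dec2}
\end{align}

\emph{Step 2: $g$ and $h$ are nearly orthogonal.} Since $\|g_i\|_n^2\le6lp_l$, \eqref{adm}
gives $|F_ng_i|\le Cl\sigma_ln^{-1/2}\le Cp_l$. Hence $H'(I)=F_n(I)-F_ng\le Cp_l$. As
$|g_i|\le1$, we also get
\[
\|g_i\|_n^2\le F_n(I\cap B_i)+w_iF_n(B_i)\le2F_n(I)+|F_ng_i|\le Cp_l .
\]
A second use of \eqref{adm} gives $|F_ng_i|\le Cl^{1/2}\sigma_ln^{-1/2}\le Cp_ll^{-1/2}$.
Now $F_n(gh)=\sum_iw_iF_ng_i$ and $g+h=1_I$, so
$\|g\|_n^2+\|h\|_n^2\le F_n(I)+Cp_ll^{-1/2}$. From $F_n(I)\ge p_l/5$ and \eqref{app1} we
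obtain
\begin{equation}\label{pyth}
(\|g\|^2+\|h\|^2)^{1/2}\le F(I)^{1/2}+C\sigma_ll^{-1/2}.
\end{equation}

\emph{Step 3: $H(I)$ is close to $H'(I)$.} Apart from the mass $1/n$ of $X_{(1)}$, the two
measures differ on $I$ only through bins $D$ of $H$ that meet $I$ and are not contained in
$J$. For such a bin, $D_0=D\cap J$ contains a full extension of $I$, so
$F_n(D_0)\ge lp_l$. Choose sample intervals $D_0\subset D_1\subset\cdots\subset D_m=D$ whose
empirical masses double at each step, except that the last step may increase the mass by
less. Put $\phi_j=F_n(D_j)/|D_j|$.

The simple contrast with subinterval $D_j$ and block $D_{j+1}$ is not cut, and its empirical
mean is $F_n(D_j)(1-\phi_{j+1}/\phi_j)$. Apply \eqref{adm} to it at a level
$l'\in\{1,\ldots,l\}$ with $p_{l'}\le F_n(D_{j+1})\le2p_{l'}$. This gives
\[
|1-\phi_{j+1}/\phi_j|\le C\Bigl\{\frac{l}{nF_n(D_j)}\Bigr\}^{1/2}
\le C2^{-j/2}(np_l)^{-1/2}.
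\]
Since $|\prod_j(1+a_j)-1|\le\exp(\sum_j|a_j|)-1$ and $np_l\ge\log^2n$, it follows that
$|\phi_m/\phi_0-1|\le C(np_l)^{-1/2}$. Therefore
\[
n^{1/2}|H(I)-H'(I)|\le Cp_l^{-1/2}H'(I)+n^{-1/2}\le C\sigma_l .
\]
It remains to bound $R$ by the right side of \eqref{goal}.

\emph{Step 4: the constant.} Take $\theta$ and $z$ from Lemma~\ref{lem:noise}, and define
$\zeta,\tilde\lambda\ge0$ by
\[
\zeta^2=\min(\lambda_l^2,2\log\hat K_l),\qquad
\tilde\lambda^2=\lambda_l^2+2\log(1/\epsilon).
\]
Then $z\le\lambda_l$, $z^2\le\zeta^2+(\lambda_l-\theta)^2$ and
$\zeta\le\tilde\lambda\le\lambda_l+C$. If $\hat t_l>0$, the assumption on $s$ gives
\begin{equation}\label{ellipse}
\gamma\zeta^2+\hat t_l^{\,2}\le\tilde\lambda^2 .
\end{equation}
By \eqref{dec1}, \eqref{noise}, \eqref{adm}, \eqref{app1} and \eqref{pyth},
\[
R\le(z+\hat t_l)F(I)^{1/2}+Cr_l\sigma_l .
\]
If $\hat t_l=0$, then $z+\hat t_l\le\lambda_l$. If $\hat t_l>0$ and $\theta=\lambda_l$,
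then $z+\hat t_l\le\zeta+\hat t_l\le c(\gamma)\tilde\lambda$ by \eqref{ellipse} and
\eqref{cgamma}. In both cases \eqref{goal} follows.

Finally let $\hat t_l>0$ and $\theta<\lambda_l$. By \eqref{dec2}, \eqref{noise},
\eqref{signal}, \eqref{pyth} and the Cauchy--Schwarz inequality,
\[
R\le z\|h\|+\theta\|g\|+Cr_l\sigma_l\le(z^2+\theta^2)^{1/2}F(I)^{1/2}+Cr_l\sigma_l .
\]
Here, by \eqref{ellipse},
\[
z^2+\theta^2\le\zeta^2+(\lambda_l-\theta)^2+\theta^2\le\zeta^2+\lambda_l^2
\le\Bigl\{1+\frac1{\max(1,\gamma)}\Bigr\}\tilde\lambda^2
\le c(\gamma)^2\tilde\lambda^2 .
\]
The last step holds because $c(\gamma)^2=1+1/\gamma$ for $\gamma\ge1$ and
$c(\gamma)^2\ge2$ for $\gamma\le1$. This proves \eqref{goal}.

If the original interval lies in one bin of $H$, then so do $I^-$ and $I^+$, and $g$ is
simple. In that case \eqref{adm} has been used for simple contrasts only, which proves the
statement about $\tilde\HH_n$.
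\end{proof}

\subsection{The number of bins}

\begin{proof}[Proof of Theorem~\ref{thm:bins}]
Take $\eta=\alpha$. Here $C$ depends on $\alpha$ but not on $\kappa$. For $n<n_0(\alpha)$ no
contrast is significant once $\kappa$ is large, and $\hat H$ has one bin. So let
$n\ge n_0(\alpha)$ and work on $E$. We construct an admissible histogram with at most
$K-1+s(K)$ breakpoints.

\emph{Step 1: the true breakpoints.} Let $G$ have $K$ bins and be as in \eqref{approx}.
Almost surely none of its $K-1$ inner breakpoints is an observation. If a gap contains two
or more of them, select both endpoints of the gap. If it contains exactly one, select an
endpoint at which the density of $G$ is larger, with ties broken arbitrarily. This gives a
set $\pi_0$ of at most $K-1$ points. Here and below $X_{(1)}$ and $X_{(n)}$ are discarded,
as they cut no sample contrast.

Consider a block of a sample contrast with no point of $\pi_0$ in its interior. If the block
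is a single gap, its simple contrast is zero. Otherwise the density of $G$ equals a constant
$v$ on the block, except possibly on the first and last gap, where it is at least $v$. By
\eqref{approx} these two gaps have $G$-mass at most $C\delta^2$. As a simple contrast has
Lebesgue integral zero, every sample contrast $g$ not cut by $\pi_0$ has
$|Gg|\le C\delta^2$. Apply \eqref{approx} to the at most seven intervals between the
defining points of $g$. The Cauchy--Schwarz inequality gives
$n^{1/2}|Fg-Gg|\le\sqrt7\|g\|$, and so
\begin{equation}\label{null}
n^{1/2}|Fg|\le3\|g\|+C\sigma_l ,
\end{equation}
where we take $C\ge1$. If also $g\in\GG_l$, then by \eqref{app1}
\begin{equation}\label{null2}
n^{1/2}|F_ng|\le|Wg|+3\|g\|+C\sigma_l .
\end{equation}

\emph{Step 2: counting false alarms.} Fix a nonrandom representative $g_\tau$ of each type
at each level. For $M\ge1$, call a type $\tau$ of level $l$ \emph{$M$-exceptional} if
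$|Wg_\tau|>\{t_l(M)+\kappa_1r_l\}\|g_\tau\|$. Let $V(M)$ be the number of such types over
all levels. Since $2^le^{-t_l(M)^2/2}\le M$,
\[
\mathbb E\,V(M)\le CM\sum_ll^{19}(el)^{-\kappa_1^2/2}\le\alpha M/16
\]
for a suitable $\kappa_1=\kappa_1(\alpha)$. Put $M_0=1+s(K)$. By Markov's inequality, with
probability at least $1-\alpha$ the event $E$ occurs, $V(1)=0$ and $4V(M_0)<M_0$. The last
inequality means $4V(M_0)\le s(K)$. We work on this event.

Let $g$ be $(l,t_l(M))$-significant and satisfy \eqref{null}. Then $g\in\GG_l$; let $\tau$
be its type. If $\kappa\ge\kappa_1+3$, then \eqref{sig}, \eqref{null2} and
Lemma~\ref{lem:types} give
\begin{align*}
|Wg_\tau|&\ge\{t_l(M)+\kappa_1r_l+3\}\|g\|_n-3\|g\|+(\kappa-C)\sigma_l\\
&\ge\{t_l(M)+\kappa_1r_l\}\|g_\tau\|+\{\kappa-C(1+\kappa_1)\}\sigma_l .
\end{align*}
So $\tau$ is $M$-exceptional if $\kappa$ is large enough. Taking $M=1$ shows that $\pi_0$
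cuts every $(l,\lambda_l)$-significant contrast. Hence $\hat K_l\le K$ and
$\hat t_l\ge t_l(M_0)$ for all $l$. Taking $M=M_0$ now shows that every
$(l,\hat t_l)$-significant contrast not cut by $\pi_0$ has an $M_0$-exceptional type.

\emph{Step 3: four breakpoints remove a type.} Fix a type of level $l$. If the endpoints of
one of its blocks have indices $j<j'$, then $v=j'p_l/l$ satisfies $F(a)<v\le F(b)$ for the
corresponding block $(a,b]$ of every contrast of this type. Add to $\pi_0$ the two
observations with $F(X_{(i)})<v\le F(X_{(i+1)})$, if they exist. Doing this for both blocks
adds at most four points.

Let $g$ be a sample contrast of this type that is still not cut. Each of its blocks is a
single gap, and so contributes zero, or has $F$-mass at most $p_l/l$. By \eqref{levy} and
\eqref{null2}, $n^{1/2}|F_ng|\le C\sigma_l$. So $g$ is not significant at level $l$ when
$\kappa$ is large enough. Treating all $M_0$-exceptional types in this way gives an
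admissible histogram with at most $K-1+4V(M_0)\le K-1+s(K)$ breakpoints.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
Let the density be at least $f_0>0$ and have Lipschitz constant $\beta$. Let $G$ be its
average over $K$ bins of equal length. Only the two bins at the ends of an interval
$I\subset[0,1]$ contribute to $F(I)-G(I)$, so
\[
|F(I)-G(I)|\le\frac\beta K\min\Bigl(|I|,\frac2K\Bigr)
\le\beta\Bigl\{\frac{2F(I)}{f_0K^3}\Bigr\}^{1/2}.
\]
Hence $K_n(F)=O(n^{1/3})$. We work on the event used in the preceding proof.

A sample contrast $g\in\GG_l$ has blocks of length at most $9lp_l/f_0$, so
$|Fg|\le2\beta(9lp_l/f_0)^2$. For large $n$ it follows that $n^{1/2}|Fg|\le\sigma_l$ at all
levels with $2^l>n^{1/3}\log^2n$. At these levels \eqref{null} holds whether or not $g$ is
cut. Since $V(1)=0$, no contrast is $(l,\lambda_l)$-significant there. Thus $\hat K_l=1$ and
$\hat t_l=\lambda_l$, and these levels impose no constraint. The other levels have
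$O(n^{1/3}\log^{21}n)$ types in total. Applying Step~3 to all of them gives an admissible
histogram with $O(n^{1/3}\log^{21}n)$ bins.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
The observations interior to a block form an interval of indices. For a family of nonempty
intervals of indices, repeatedly select the smallest right endpoint among those not yet met.
This meets all of them, and the intervals that caused a selection are pairwise disjoint. So
the selection has minimal size, which proves the second claim.

For the first claim, solve the linear program that minimizes the total of nonnegative
weights on the observations, subject to the interiors of the blocks of each
$(l,\hat t_l)$-significant contrast having weight at least one together. Its value $v$ is at
most the number of breakpoints of $\hat H$. From each such contrast choose a block whose
interior has weight at least $1/2$, and apply the greedy rule to these blocks. At most $2v$
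of the chosen intervals can be pairwise disjoint, so at most $2v$ points are selected.
\end{proof}

\subsection{The lower bounds}

Fix $\gamma\ge0$, $0<c'<c(\gamma)$ and $L\ge1$. By \eqref{cgamma} there are $x\in(0,1)$ and
$y>0$ with $\gamma x^2+y^2<1$ and $x+y>c'$. Put
\[
p=2p_n,\quad\lambda=\Lambda(p),\quad\Delta=c'\lambda(p/n)^{1/2},\quad q=p-\Delta,\quad
m=\Bigl\lfloor\frac1{16Lp}\Bigr\rfloor,\quad k=\lceil p^{-x^2}\rceil .
\]
Then $\Delta/p\to0$ and $k=o(m)$, and we take $n$ large. Place $m$ disjoint cells of length
$8Lp$ in $[0,1/2]$, and let $I_j$ be the interval of length $q$ at the centre of cell $j$.
For a $k$-element set $S\subset\{1,\ldots,m\}$, let $F_S$ have density $p/q$ on
$\bigcup_{j\in S}I_j$ and density one on the rest of $[0,1-k\Delta]$. This is a histogram
with $2k+1$ bins, and $F_S(I_j)$ equals $p$ for $j\in S$ and $q$ otherwise. Let
$\bar\Pr$ be the joint law of a uniformly chosen $S$ and a sample from $F_S$.

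\begin{lemma}\label{lem:screen}
Let $D=O(k^\gamma)$ be a sequence of nonnegative integers. For every sequence of
data-dependent sets $\hat S$ we have $\bar\Pr(S\subset\hat S,\ \#\hat S\le k+D)\to0$.
\end{lemma}

\begin{proof}
Note that $k+D=o(m)$. The posterior probability of $S$ is proportional to
$\prod_{j\in S}(p/q)^{nF_n(I_j)}$. So among sets of size at most $k+D$, the posterior
probability of containing $S$ is maximized by a set $S^*$ of $k+D$ indices with the largest
counts. It suffices to show $\bar\Pr(S\subset S^*)\to0$.

Given $S$, \eqref{kmt} shows that, uniformly in $j$,
\[
Z_j=(n/p)^{1/2}\{F_n(I_j)-q\}=c'\lambda1_{\{j\in S\}}+\{F_S(I_j)/p\}^{1/2}\xi_j+O_P(1),
\]
with independent standard normal $\xi_j$. Choose $y'\in(c'-x,y)$. As
$\min_{j\in S}\xi_j=-\{x+o_P(1)\}\lambda$, with probability tending to one some $j\in S$ has
$Z_j<y'\lambda$. The number of $j\notin S$ with $\xi_j>y\lambda$ is binomial with mean
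$p^{-(1-y^2)+o(1)}$. This mean tends to infinity, and it is of larger order than $D$ because
$1-y^2>\gamma x^2$. So with probability tending to one more than $D$ indices outside $S$
have $Z_j>y'\lambda$. When both events occur, $S\subset S^*$ would force $\#S^*>k+D$. By
symmetry their probabilities do not depend on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\rho=c\lambda(p/n)^{1/2}$.

(a) Choose $L$ and $c'$ with $c(1+L^{-1/2})<c'<c(\gamma)$. Let $H$ be a histogram that does
not fail at $(c,L)$ under $F_S$, and let $j\in S$. We claim that $I_j$ meets a bin of $H$
shorter than $(2L+1)p$. Suppose not. Then each bin that meets $I_j$ contains an interval of
length $Lp$ next to $I_j$. This interval has $F_S$-mass $Lp$, and hence $H$-mass at most
$Lp+L^{1/2}\rho$. So the density of $H$ on $I_j$ is at most $1+\rho/(L^{1/2}p)$, and
\[
F_S(I_j)-H(I_j)\ge\Delta-L^{-1/2}\rho>\rho .
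\]
This means that $H$ fails on the scale $p$, which proves the claim.

Both endpoints of such a short bin lie in the interior of cell $j$. Let $\hat S$ be the set
of cells whose interior contains at least two of the $\nbin(H)+1$ endpoints of bins. Then
$S\subset\hat S$ and $2\#\hat S\le\nbin(H)+1$. Lemma~\ref{lem:screen} with $D=1+s(2k+1)$
shows that every histogram estimator satisfies
\begin{equation}\label{both}
\bar\Pr\bigl(\hat H_n\text{ does not fail at }(c,L),\ \nbin(\hat H_n)\le2k+1+s(2k+1)\bigr)
\to0 .
\end{equation}
By \eqref{pars} the second condition has probability at least $1-\alpha$. This proves (a).

(b) Use the same construction with $\gamma=0$ and $s\equiv0$. Order the finitely many
distributions $F_S$. Let $\hat H_n$ be the first that lies in $C_n$, or the first overall if
none does. It always has $2k+1$ bins, so by \eqref{both} it fails with $\bar\Pr$-probability
tending to one. It belongs to $C_n$ with probability at least $1-\alpha$.

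(c) Take $\gamma=0$, $L=1$ and $c'\in(2c,2)$. For large $n$ both $q$ and $p$ lie in
$[p_n,2p_n]$. If $\hat H_n$ does not fail, then $|\hat H_n(I_j)-F_S(I_j)|\le\rho<\Delta/2$
for all $j$, since $\omega$ is increasing. In that case
$\{j:\hat H_n(I_j)>q+\Delta/2\}=S$. By Lemma~\ref{lem:screen} with $D=0$, this has
$\bar\Pr$-probability tending to zero.
\end{proof}

\end{appendices}

\end{document}
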